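\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\pD}{{}^p\!D}
\newcommand{\ptau}{{}^p\tau}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}

\begin{document}

\title{Kashiwara's conjecture with modular coefficients}
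\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

\subsection{}
Kashiwara \cite{K} predicted that the decomposition theorem, the hard
Lefschetz theorem and Gabber's theorem on nearby cycles hold for all
semisimple perverse sheaves on complex varieties, with coefficients of
characteristic $0$. This is now known. We study how much of it survives
with coefficients of characteristic $l>0$, when the geometry is fixed and
the sheaf varies. The answer is governed by a power of $\log l$. For almost
all $l$ the conjecture remains true up to rank $(\log l)^{1/2-o(1)}$. On
suitable varieties it fails, for every large $l$, in rank at most
$(\log l)^{4+o(1)}$.

\subsection{The three statements} \label{statements}
Varieties are separated, defined over $\BC$, and carry the classical
topology. Coefficients lie in an algebraically closed field $F$ of arbitrary
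characteristic. Functors on sheaves are derived. For a perverse sheaf $M$ on
a variety $X$ consider the following assertions.

1. (Given a proper morphism $\pi:X\to Y$.) The complex $\pi_*M$ is a direct
sum of shifts of irreducible perverse sheaves.

2. (Given also the class $u\in H^2(X,\BZ)$ of a $\pi$-ample line bundle.)
The maps $u^k:\pH^{-k}\pi_*M\to\pH^k\pi_*M$, $k>0$, are isomorphisms.

3. (Given a regular function $f$ on $X$.) The perverse sheaf $\gr^W\Psi_fM$
is semisimple. Here $\Psi_fM$ is the perverse sheaf of nearby cycles, $T$ is
its monodromy, $T_u$ is the unipotent part of $T$, and $W$ is the monodromy
filtration of $N:=T_u-1$.

\subsection{} \label{known}
The main theorem of Drinfeld's paper \cite{Dr} derives these statements, for
$M$ semisimple and $F$ of characteristic $0$, from a conjecture of de Jong.
The required cases of that conjecture were treated by B\"ockle--Khare
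\cite{BK} and Gaitsgory \cite{Ga}. An analytic proof is due to Sabbah
\cite{Sa} and Mochizuki \cite{Mo1}; see also \cite{dC} for proper maps of
singular varieties and \cite{Mo2} for irregular $\mathcal D$-modules. We use
the result in the following form: {\it if $F=\BC$, statements 1--3 hold for
every irreducible perverse sheaf.}

Let $i\in\{1,2,3\}$. A {\it datum of type $i$\/} consists of a variety $X$, a
finite partition $\cS$ of $X$ into smooth connected locally closed
subvarieties, and the additional objects given in statement $i$. The
{\it rank\/} of an irreducible perverse sheaf is the rank of the local system
that it defines on a dense open part of its support. For a fixed datum, let
$\Bad(n)$ be the set of primes $l$ such that, over some $F$ of characteristic
$l$, statement $i$ fails for an irreducible $\cS$-constructible perverse
sheaf of rank $\le n$. The three statements are preserved by direct sums. So
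if $l\notin\Bad(n)$, statement $i$ holds in characteristic $l$ for every
semisimple $\cS$-constructible $M$ whose irreducible summands have rank
$\le n$.

\subsection{Main Theorem} \label{main}
{\it (a) For every datum there is a constant $C$ such that
\[
\sum_{l\in\Bad(n)}\log l\;\le\; n^{Cn^2}\qquad\text{for all }n\ge2 .
\]
In particular, Kashiwara's conjecture holds in rank $\le n$ with coefficients
of any characteristic $l>\exp(n^{Cn^2})$.

(b) For each $i\in\{1,2,3\}$ there are a datum of type $i$ and a constant $C$
such that every sufficiently large prime $l$ belongs to $\Bad(n)$ for some
\[
n\le(\log l)^4(\log\log l)^C .
\]
One can take $\dim X=2$ for $i=1,3$ and $\dim X=3$ for $i=2$. The
counterexamples are intermediate extensions of local systems with finite
monodromy of order prime to $l$.}

\subsection{Corollary} \label{cor}
{\it Let $r(l)\le\infty$ be the least rank of an irreducible counterexample
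in characteristic $l$. For every datum there is $c>0$ such that
\[
r(l)\ge c\,(\log l/\log\log l)^{1/2}
\]
for all but $O(\sqrt x)$ primes $l\le x$. For the data of \ref{main}(b) one
has $r(l)\le(\log l)^{4+o(1)}$ as $l\to\infty$, and}
\[
\exp(n^{1/4-o(1)})\le|\Bad(n)|\le\exp(n^{2+o(1)}).
\]

\subsection{Remarks}
(i) By Serre \cite{Se}, a tensor product of semisimple representations is
semisimple once $l$ exceeds the sum of their dimensions. One might expect a
similar bound for Kashiwara's conjecture. Part (b) excludes every bound
polynomial in $n$. It also shows that the estimate in (a) is optimal up to
the power of $n$ in the exponent.

(ii) We do not determine this power, which lies between $1/4$ and $2$. Nor do
we know whether each individual $l\in\Bad(n)$ is at most $\exp(n^{O(1)})$.
Part (a) leaves room for a sparse set of doubly exponential primes.

\subsection{}
Drinfeld shows that the counterexamples of given rank form a constructible
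set over $\BQ$ (\cite{Dr}, Lemma 2.5; see also \cite{BW}). The mere
finiteness of $\Bad(n)$ is what one expects from spreading this out over
$\BZ$, and the point of (a) is the estimate. We write explicit equations for
the counterexamples and apply an arithmetic Nullstellensatz. Breuillard and
Gamburd \cite{BG} pass from characteristic $0$ to almost all primes in a
similar way.

For constant coefficients on a varying variety, effective upper bounds for
exceptional primes are given in \cite{KV}, and exponentially large
exceptional primes were found by Williamson \cite{Wi1,Wi2}. Like his
examples, ours use intersection forms (cf.\ \cite{dCM,JMW}) and long products
of $2\times2$ matrices. Since our variety cannot move, the product has to be
encoded in a local system, and this encoding is the main construction of the
paper. Ground fields of positive characteristic, for which see \cite{EK}, are
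not considered here.

\section{Outline of the proof} \label{outline}

We reduce Theorem \ref{main} to three lemmas. Lemma \ref{equations} is proved
in \S\ref{proofeq}, and Lemmas \ref{geometry} and \ref{words} in
\S\ref{rest}.

\subsection{Lemma} \label{equations}
{\it For every datum there is a constant $C$ with the following property. For
each $n\ge2$ there is a list of at most $2^{Cn^2}$ systems of polynomial
equations over $\BZ$ such that:

(i) each system has at most $Cn^2$ unknowns and at most $n^C$ equations, of
degree at most $n^C$ and with coefficients of absolute value at most
$\exp(n^C)$;

(ii) for every algebraically closed field $F$, some system in the list is
solvable in $F$ if and only if statement $i$ fails for some irreducible
$\cS$-constructible perverse sheaf over $F$ of rank $\le n$.}

\subsection{Proof of \ref{main}(a)}
We use Theorem 1 of Krick--Pardo--Sombra \cite{KPS}. Suppose that $s$
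polynomials in $\BZ[x_1,\dots,x_\nu]$, of degree $\le d$ and with
coefficients of absolute value $\le e^h$, have no common complex zero. Then
the ideal they generate contains a nonzero integer $a$ with
\[
\log|a|\le4\nu(\nu+1)d^\nu\bigl(h+\log s+(\nu+7)\,d\log(\nu+1)\bigr).
\]
By \ref{known}, no system from \ref{equations} is solvable in $\BC$. So each
of them gives a nonzero integer $a$ with $\log|a|\le n^{O(n^2)}$. If the
system is solvable in characteristic $l$, then $l$ divides $a$. Hence every
$l\in\Bad(n)$ divides the product of these integers, and the logarithm of its
absolute value is at most $2^{Cn^2}n^{O(n^2)}=n^{O(n^2)}$. \hfill\qedsymbol

\subsection{} \label{matrices}
Let $b_1,\dots,b_5$ be positive integers and $m\ge2$ an integer. Put
\[
\Theta(c):=\begin{pmatrix}c&-1\\1&0\end{pmatrix},\qquad
\delta:=\frac{mb_4}{mb_3b_4-1},
\]
and define $g_0,g_1\in SL_2(\BQ)$ by
\[
g_\epsilon:=\Theta(b_2)\,\Theta(mb_4)\,\Theta(b_1)\,
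\Theta(mb_5-\epsilon\delta).
\]
We always assume that $\log l\le m\le(\log l)^2$ and that the prime $l$ is
large in terms of the $b_v$. Then $\delta$ is an $l$-adic unit. A
{\it relation of length $L$\/} is a sequence
$\epsilon_1,\dots,\epsilon_L\in\{0,1\}$, with $L\ge1$, such that
\[
g_{\epsilon_L}\cdots g_{\epsilon_1}\equiv\pm1\pmod l .
\]

\subsection{Lemma} \label{geometry}
{\it For each $i$ there are a datum of type $i$ and positive integers
$b_1,\dots,b_5$ such that the following holds for all large $l$ and all $m$
as in \ref{matrices}. If there is a relation of length $\le m/2$, then
$l\in\Bad(m^4)$. The variety and the counterexample are as described in
\ref{main}(b).}

\subsection{Lemma} \label{words}
{\it There is an absolute constant $C_0$ such that, for fixed $b_v$, all
large $l$ and all $m$ as in \ref{matrices}, there is a relation of length at
most $(\log l)(\log\log l)^{C_0}$.}

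\subsection{Proof of \ref{main}(b) and \ref{cor}}
To get \ref{main}(b), apply the last two lemmas with
$m=2\lceil(\log l)(\log\log l)^{C_0}\rceil$.

Now put $n=\lfloor c(\log x/\log\log x)^{1/2}\rfloor$. If $c$ is small and
$x$ is large, then $n^{Cn^2}\le\sqrt x$, so $|\Bad(n)|=O(\sqrt x)$ by
\ref{main}(a). Since $r(l)>n$ for $l\notin\Bad(n)$, this gives the first
assertion of \ref{cor}. For the data of \ref{main}(b), the set $\Bad(n)$
contains all primes between a constant and $\exp(n^{1/4}/(\log n)^{C})$.
Chebyshev's estimate and \ref{main}(a) give the bounds for $|\Bad(n)|$.
\hfill\qedsymbol

\section{Matrix models} \label{models}

The description of sheaves on a simplicial complex recalled below is
classical (\cite{Sh}; \cite{KS}, \S8.1). We include the arguments because we
need to control dimensions. The implied constants in this section depend only
on the triangulations and stratifications, and not on $F$.

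\subsection{}
A {\it triangulation\/} of a variety $X$ is a semialgebraic homeomorphism of
$X$ with an open subset of a finite simplicial complex, this subset being a
union of open simplices. There is one for which finitely many given
semialgebraic subsets are unions of open simplices (\cite{DK}, Chapter II).
From now on ``simplex'' means an open simplex contained in $X$. We write
$\sigma\le\tau$ if $\sigma$ lies in the closure of $\tau$. What follows
applies equally to any locally closed union of simplices.

A bounded complex $K$ is {\it simplicial\/} if its cohomology sheaves are
constant of finite rank on each simplex. We denote by $K_\sigma$ its stalk at
a point of $\sigma$. Its {\it size\/} is
\[
|K|:=\sum_{\sigma,t}\dim H^t(K_\sigma).
\]

Let $J_\sigma$ be the direct image of the constant sheaf $F$ under
$\sigma\hookrightarrow X$. There are no higher direct images, and $J_\sigma$
is the constant sheaf on the closure of $\sigma$. By adjunction,
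\begin{equation} \label{adj}
R\Hom(K,J_\sigma)=(K_\sigma)^*\qquad\text{for simplicial }K .
\end{equation}
Thus $\Hom(J_\tau,J_\sigma)$ is $F$ if $\sigma\le\tau$ and is $0$ otherwise.

A {\it model\/} is a bounded complex of finite direct sums of sheaves
$J_\sigma$. Equivalently, it is a finite-dimensional complex of vector spaces
with a homogeneous basis labelled by simplices, subject to one rule: a matrix
entry of the differential from label $\tau$ to label $\sigma$ vanishes unless
$\sigma\le\tau$. Chain maps and homotopies are matrices obeying the same
rule. Cones of maps of models are models. So are tensor products, because
$J_\sigma\otimes J_\tau$ is either $0$ or the sheaf $J$ of the largest common
face.

\subsection{Lemma} \label{modellemma}
{\it (i) Morphisms between models in the derived category are homotopy
classes of chain maps.

(ii) A simplicial complex $K$ with cohomology in degrees $[a,b]$ is
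isomorphic to a model with $O(|K|)$ basis vectors, placed in degrees
$[a,b+O(1)]$.

(iii) The stalk $K_\sigma$ of a model is obtained by keeping the basis
vectors with labels $\ge\sigma$. For $\sigma\le\tau$ the natural map
$K_\sigma\to K_\tau$ is the projection. If $\iota:S\hookrightarrow X$ is a
locally closed union of simplices, a model of $\iota_*\iota^!K$ is obtained
by keeping the labels contained in $S$.

(iv) Let $\pi:X\to Y$ map each simplex $\sigma$ into a simplex
$\bar\pi\sigma$ of a triangulation of $Y$. For a model $K$, let $\pi_\sharp K$
be obtained by replacing each label $\sigma$ by $\bar\pi\sigma$. If $\pi_*K$
is simplicial, then $\pi_\sharp K\simeq\pi_*K$, functorially in $K$.}

\begin{proof}
(i) follows from (\ref{adj}).

(ii) A simplicial sheaf $G$ embeds into
$\bigoplus_\sigma J_\sigma\otimes G_\sigma$. The cokernel is simplicial, has
size $O(|G|)$, and has support of smaller dimension. Iterating, we get the
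assertion for sheaves. For complexes, use the standard truncations, (i), and
cones.

(iii) The stalks of $J_\tau$ are evident. By base change,
$\iota_*\iota^!J_\tau$ is $J_\tau$ if $\tau\subset S$ and is $0$ otherwise.

(iv) The map $\bar\pi$ preserves the order. The restriction maps
$J_{\bar\pi\sigma}\to\pi_*J_\sigma$ define a morphism
$\pi_\sharp K\to\pi_*K$. By (\ref{adj}) and adjunction it induces an
isomorphism on $R\Hom(K',-)$ for every simplicial $K'$ on $Y$. If $\pi_*K$ is
simplicial, we may take for $K'$ the cone of this morphism, which is
therefore zero.
\end{proof}

\subsection{}
Let $\cS$ be an algebraic Whitney stratification whose strata are connected
and are unions of simplices. The irreducible $\cS$-constructible perverse
sheaves are the intermediate extensions $\IC(S,V)$ of irreducible local
systems $V$ on strata $S$. Perverse truncations and perverse subquotients of
$\cS$-constructible objects are again $\cS$-constructible.

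\subsection{Lemma} \label{size}
{\it (i) The perverse truncations of an $\cS$-constructible complex $K$ have
size $O(|K|)$. Also $|\IC(S,V)|=O(\rk V)$.

(ii) An $\cS$-constructible perverse sheaf $H$ has length $O(|H|)$, and all
its subquotients have size $O(|H|)$.}

\begin{proof}
Size is subadditive in triangles and does not grow under standard truncation.
By \ref{modellemma}, the functors $\iota^*,\iota^!,\iota_*,\iota_!$ attached
to locally closed unions of strata multiply it by at most a constant. The
objects in (i) are built by a bounded number of these operations (\cite{BBD},
1.4.10 and 2.1.11). This proves (i).

Let $r_S$ be the sum of the ranks of those composition factors of $H$ whose
support is $\bar S$. Take the Euler characteristic of the stalk of $H$ at a
point of $S$. By (i) we get
\[
r_S\le|H|+O\Bigl(\sum_{\dim S'>\dim S}r_{S'}\Bigr).
\]
Descending induction on $\dim S$ gives $\sum_Sr_S=O(|H|)$, which bounds the
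length. By (i), every subquotient has size $O(\sum_Sr_S)$.
\end{proof}

\section{Proof of Lemma \ref{equations}} \label{proofeq}

\subsection{}
Choose a Whitney stratification $\cS'$ refining $\cS$. For $i=1,2$ choose a
Whitney stratification $\cT$ of $Y$ over whose strata $(X,\cS')$ is
topologically locally trivial \cite{Ve}. Then, for every $F$, the functor
$\pi_*$ takes $\cS'$-constructible complexes to $\cT$-constructible ones.
Triangulate $Y$ compatibly with $\cT$. Then triangulate $X$ compatibly with
$\cS'$ and with the preimages of the simplices of $Y$.

For $i=3$ we require $Z:=f^{-1}(0)$ to be a union of strata of $\cS'$, and we
put $Y:=X$ and $\cT:=\cS'$. By local triviality along strata, the nearby
cycles of an $\cS'$-constructible complex are $\cS'$-constructible. We regard
them as complexes on $X$. Triangulate $X$ compatibly with $\cS'$ and with the
signs of $\re f$ and $\im f$.

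From now on implied constants depend on these choices but not on $n$ or $F$.

\subsection{Admissible conditions} \label{admissible}
Call a model {\it small\/} if it has $O(n)$ basis vectors and lies in a
bounded range of degrees. Its {\it shape\/} records the number of basis
vectors of each degree and label, so there are $n^{O(1)}$ shapes. Once shapes
are fixed, a bounded number of small models and maps between them is
described by $O(n^2)$ matrix entries.

A condition on these entries is {\it admissible\/} if, for each choice of
shapes, there is a list of systems with the bounds of \ref{equations},
possibly involving auxiliary unknowns, such that over every algebraically
closed field the condition holds exactly when one of the systems can be
solved for the auxiliary unknowns. Admissibility is preserved by conjunctions
of bounded length, by disjunctions of length $n^{O(1)}$, and by existential
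quantification over a bounded number of small models, maps and scalars.

The following conditions are admissible.

\smallskip
(A) {\it A matrix is a differential; a matrix is a chain map; two chain maps
are homotopic.} These are matrix equations of degree $\le2$.

\smallskip
(B) {\it A chain map is not homotopic to zero.} This says that a linear
system $Ax=b$, with $O(n^2)$ equations and unknowns, has no solution.
Equivalently, there is a row vector $y$ with $yA=0$ and $yb=1$.

\smallskip
(C) {\it For a complex of vector spaces of dimension $O(n)$, one has $H^t=0$;
one has $H^t\ne0$.} The first means that $\id=dh+h'd$ in degree $t$ for some
$h,h'$. The second means that $dv=0$, $yd=0$ and $yv=1$ for some vector $v$
and covector $y$ of degree $t$.

Apply this to the complexes in \ref{modellemma}(iii) and to cones. We see
that one may require a chain map to be, or not to be, an isomorphism in the
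derived category. One may require a model to be constructible for $\cS$,
$\cS'$ or $\cT$, since this means that $K_\sigma\to K_\tau$ is a
quasi-isomorphism whenever $\sigma\le\tau$ lie in the same stratum. One may
also impose the vanishing of any cohomology sheaf of the $*$-restriction or
the $!$-restriction to a stratum. In particular, membership in $\pD^{\le a}$
or $\pD^{\ge a}$ is admissible.

\smallskip
(D) {\it A map $A\to K$ of $\cT$-constructible models is the truncation map
$\ptau_{\le a}K\to K$.} This means that $A\in\pD^{\le a}$ and that the cone
lies in $\pD^{>a}$. The cone is then a model of $\ptau_{>a}K$. The map induced
on truncations by a morphism is characterized by the commutativity of a
square, which is a condition of type (A). So we may refer to $\pH^aK$ and to
$\pH^a$ of a morphism. We may also refer to the kernel and cokernel of a
morphism $\varphi$ of perverse sheaves, with their canonical maps, since
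these are $\ptau_{\le0}(\Cone(\varphi)[-1])$ and $\ptau_{\ge0}\Cone(\varphi)$.
All these objects have small models, by \ref{modellemma}(ii) and \ref{size}.

\smallskip
(E) {\it A $\cT$-constructible perverse sheaf $H$ is not semisimple.} This
means that there is a map $A\to H$ such that $A$ and the cone $B$ are perverse
and $\cT$-constructible, and $B\to A[1]$ is not homotopic to zero. By
\ref{size}(ii) it suffices to consider small $A$.

\subsection{Lemma} \label{irreducible}
{\it The condition that a small model $M$ is an irreducible
$\cS$-constructible perverse sheaf of rank $\le n$ is admissible. Every such
perverse sheaf has a small model.}

\begin{proof}
The second assertion follows from \ref{size}(i). For the first, fix a stratum
$S\in\cS'$ of dimension $d$ and an integer $1\le r\le n$. Require $M$ to be
$\cS$-constructible and supported on $\bar S$. For every other stratum
$\iota:S'\hookrightarrow X$ of $\cS'$ require
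\[
H^t\iota^*M=0\ \text{ for }t\ge-\dim S',\qquad
H^t\iota^!M=0\ \text{ for }t\le-\dim S'.
\]
For each $\sigma\subset S$ require a quasi-isomorphism
$\theta_\sigma:F^r[d]\to M_\sigma$. Together these conditions say that
$M=\IC(S,V)$ with $\rk V=r$.

For $\sigma\le\tau$ in $S$, introduce as unknowns the matrix of
$M_\sigma\to M_\tau$ in the bases $\theta_\sigma,\theta_\tau$, and its
inverse. They are determined by conditions of type (A). The open stars of
simplices in $S$ are contractible and cover $S$. Hence $\pi_1(S)$ has
generators $\gamma_1,\dots,\gamma_g$, $g\ge1$, represented by fixed closed
chains $\sigma_0\le\sigma_1\ge\sigma_2\le\cdots$. Their monodromies
$\rho_1,\dots,\rho_g$ are products of boundedly many of the matrices just
introduced.

By Burnside's theorem, $V$ is irreducible if and only if the words in
$\rho_1,\dots,\rho_g$ span the algebra of $r\times r$ matrices. In that case
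there is a basis consisting of words and closed under deleting the last
letter. Indeed, start with the empty word, and keep adjoining one-letter
extensions of chosen words that lie outside the current span. Such a set of
words is a rooted subtree with $r^2$ vertices of the $g$-ary tree, so there
are at most $2^{gr^2}$ possibilities. For each of them write the equation
$z\Delta=1$, where $z$ is a new unknown and $\Delta$ is the determinant of the
$r^2$ words. As a polynomial in the entries of the $\rho$'s, $\Delta$ has
degree $\le r^4$ and coefficients bounded by $(r^2)!\,r^{r^4}$.
\end{proof}

It remains to prove that, for $M$ as in \ref{irreducible}, the failure of
statement $i$ is admissible.

\subsection{Proof for $i=1$}
By \ref{modellemma}(iv), $K:=\pi_\sharp M$ is a small model of $\pi_*M$.
Statement 1 fails if and only if, for some $a$ in a bounded range, either the
morphism $\ptau_{>a}K\to(\ptau_{\le a}K)[1]$ is nonzero or $\pH^aK$ is not
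semisimple. This is admissible by (B), (D) and (E).

\subsection{Proof for $i=2$}
The construction in \ref{modellemma}(ii), applied to the constant sheaf
$\BZ_X$, gives a fixed finite resolution $e:\BZ_X\to J$ by sums of constant
sheaves $\BZ$ on closures of simplices. These sheaves have no higher
cohomology. So $u^k$ is represented by a fixed chain map
$c_k:\BZ_X\to J[2k]$. The complex $J\otimes M$ is a small model, and
$e\otimes\id:M\to J\otimes M$ is a quasi-isomorphism. Introduce a homotopy
inverse $\rho$ of it as an unknown. Then $\rho\circ(c_k\otimes\id)$ represents
$u^k:M\to M[2k]$. Statement 2 fails if and only if, for some
$1\le k\le\dim X$, applying $\pH^{-k}\pi_\sharp$ to this map does not give an
isomorphism. This is admissible by (C) and (D).

\subsection{Proof for $i=3$}
Consider the open sets
\[
\begin{aligned}
O_1&=\{f\notin\BR_{\le0}\},&\qquad O_2&=\{\im f>0\},\\
O_3&=\{f\notin\BR_{\ge0}\},& O_4&=\{\im f<0\}.
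\end{aligned}
\]
Let $M_a$ be the direct image to $X$ of $M|_{O_a}$. Let $\Psi_a$ be the
restriction of $M_a$ to $Z$, extended by zero. By the Milnor fibration theorem
the restriction maps
\[
\Psi_1\to\Psi_2\leftarrow\Psi_3\to\Psi_4\leftarrow\Psi_1
\]
are isomorphisms, $\Psi_1[-1]\simeq\Psi_fM$, and the composition along this
chain, read in the appropriate direction, is $T$.

Models of the $M_a$ and of the maps between them are provided by
\ref{modellemma}(iii). The map $M_a\to\Psi_a$ is characterized by two
conditions: it is an isomorphism on stalks in $Z$, and $\Psi_a$ is acyclic
outside $Z$. The maps between the $\Psi_a$ are characterized by commutative
squares. Also $|\Psi_a|\le|M_a|=O(n)$. Thus admissible conditions specify a
small model of $\Psi_fM$ and a chain map representing $T$.

For $\lambda\in F$ and $k\ge0$ put
\[
Q_{\lambda,k}:=\Ker\bigl(\Ker(T-\lambda)\to\Coker(T-\lambda)^k\bigr).
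\]
On the generalized $\lambda$-eigenspace of $T$ we have
$N=\lambda^{-1}(T-\lambda)$, and $Q_{\lambda,k}$ is the subobject
$\Ker N\cap\im N^k$ of this eigenspace. By the primitive decomposition
(\cite{De}, \S1.6, valid in any abelian category), $\gr^W\Psi_fM$ is a direct
sum of copies of the objects $Q_{\lambda,k}/Q_{\lambda,k+1}$, each of which
occurs. By \ref{size}(ii) they vanish unless $k=O(n)$.

So statement 3 fails if and only if $Q_{\lambda,k}/Q_{\lambda,k+1}$ is not
semisimple for some $\lambda$ and some $k=O(n)$. Fix $k$ and treat $\lambda$
as an unknown. The entries of $(T-\lambda)^k$ and $(T-\lambda)^{k+1}$ are
polynomials of degree $O(n)$ with coefficients bounded by $n^{O(n)}$. Given
these matrices, our quotient is obtained by a bounded number of kernels and
cokernels. So (D) and (E) apply. This completes the proof of Lemma
\ref{equations}. \hfill\qedsymbol

\section{Intersection forms} \label{forms}

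\subsection{} \label{setup}
Let $X$ be a smooth projective variety of dimension $d\ge2$, let $D$ be a
simple normal crossing divisor on it, and let $j:U\hookrightarrow X$ be the
complement. Let $F$ have characteristic $l$. Let $V$ be a local system on $U$
with finite monodromy of order prime to $l$. Put
\[
\cV:=R^0j_*V,\qquad\cV^\vee:=R^0j_*(V^\vee).
\]
Near a point of $D$, the local system $V$ is a direct sum of local systems of
rank one. Each of them extends across the branches of $D$ around which its
monodromy is trivial, and its $!$- and $*$-extensions across the other
branches agree. Hence $\cV[d]=\IC(U,V)$, and its Verdier dual is
$\cV^\vee[d]$.

Let $E=\bigcup_vE_v$ be a union of components of $D$ such that each
$E_v\cap E_w$ is connected or empty. Let $E_v^\circ$ be the complement in
$E_v$ of the other components of $D$. Put
\[
\Gamma_v:=H^0(E_v,\cV),\qquad\Gamma_v^\vee:=H^0(E_v,\cV^\vee).
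\]
The sheaf $\cV|_{E_v}$ is the underived direct image of the local system
$\cV|_{E_v^\circ}$. So $\Gamma_v$ can be computed on any dense Zariski open
subset of $E_v^\circ$. For $s\in\Gamma_v$ and $s'\in\Gamma_w^\vee$ the pairing
$\langle s,s'\rangle$ is a constant function on $E_v\cap E_w$; we set it equal
to $0$ if the intersection is empty.

Fix an ample class $u$. Define a bilinear form on
$\bigoplus\Gamma_v\times\bigoplus\Gamma_w^\vee$ by
\begin{equation} \label{form}
B(s,s'):=\sum_{v,w}(E_v\cdot E_w\cdot u^{d-2})\,\langle s_v,s'_w\rangle .
\end{equation}
Let $\Lambda$ be the composition
\[
H^2_E(X,\cV)\to H^2(X,\cV)\xrightarrow{\,u^{d-2}\,}H^{2d-2}(X,\cV)
\to H^{2d-2}(E,\cV).
\]
A section $s_v\in\Gamma_v$ extends to a neighbourhood of $E_v$, so it can be
multiplied by the cycle class $[E_v]\in H^2_{E_v}(X,F)$. For $s=(s_v)$ put
$[s]:=\sum s_v[E_v]\in H^2_E(X,\cV)$.

\subsection{Lemma} \label{formlemma}
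{\it (i) Let $\Delta$ be a small disc transversal to $E_v$ at a point
$x\in E_v^\circ$. If $s_v\ne0$, the image of $[s]$ in $H^2_x(\Delta,\cV)$ is
nonzero.

(ii) If $B(s,s')=0$ for all $s'$, then $\Lambda[s]=0$.}

\begin{proof}
(i) On $\Delta$ the sheaf $\cV$ has a constant direct summand with fibre
$\cV_x$, and $s_v$ is a nonzero section of this summand.

(ii) For dimension reasons,
$H^{2d-2}(E,\cV)=\bigoplus_wH_c^{2d-2}(E_w^\circ,\cV)$. The local systems
$\cV$ and $\cV^\vee$ on $E_w^\circ$ are dual, because the monodromy around
$E_w$ is semisimple. So by Poincar\'e duality the linear forms
$c\mapsto\int_{E_w}\langle c,s'_w\rangle$, for all $w$ and
$s'_w\in\Gamma_w^\vee$, have no common nonzero zero. The restriction of
$s_v[E_v]$ to $E_w$ is supported on $E_v\cap E_w$. Its pairing with $s'_w$ is
therefore $\langle s_v,s'_w\rangle\,[E_v]|_{E_w}$. Hence our linear form takes
the value $B(s,s'_w)$ on $\Lambda[s]$.
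\end{proof}

We call $B$ {\it degenerate\/} if $B(s,\cdot)=0$ for some $s\ne0$. By the
lemma, $\Lambda$ is then not injective.

\subsection{Lemma} \label{fail12}
{\it Suppose that $B$ is degenerate. Let $\pi:X\to Y$ be a birational
morphism to a projective variety, with $E=\pi^{-1}(o)$ for a point $o$.

(i) If $d=2$ and $\pi$ is an isomorphism over $Y\setminus\{o\}$, then
statement 1 fails for $\cV[2]$.

(ii) Suppose that $d=3$, that $\pi$ is an isomorphism outside a curve in $Y$,
and that all fibres other than $E$ have dimension $\le1$. Then statement 2
fails for $\cV[3]$.}

\begin{proof}
Put $K:=\pi_*\cV[d]$, and let $\iota$ be the inclusion of $o$. The stalk of
$K$ at a point whose fibre has dimension $e$ lies in degrees $\le2e-d$. The
same is true for the dual of $K$.

(i) These bounds show that $K$ is perverse. The map $\Lambda$ is the natural
map $H^0\iota^!K\to H^0\iota^*K$. For an irreducible perverse sheaf this map
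is bijective: both sides vanish unless the sheaf is supported at $o$. So $K$
is not semisimple.

(ii) The bounds show that $K$ lies in perverse degrees $[-1,1]$ and that
$\pH^{\pm1}K$ are supported at $o$. The truncation triangles then give
\[
\pH^{-1}K=H^{-1}\iota^!K=H^2_E(X,\cV),\qquad
\pH^1K=H^1\iota^*K=H^4(E,\cV).
\]
Under these identifications $u:\pH^{-1}K\to\pH^1K$ becomes $\Lambda$.
\end{proof}

\subsection{Lemma} \label{fail3}
{\it In the situation of \ref{fail12}(i), choose for each $v$ an irreducible
curve $C_v\subset X$ that is smooth and transversal to $E_v$ at some point of
$E_v^\circ$. Let $Y_0$ be an affine neighbourhood of $o$, and let $f\ne0$ be a
regular function on $Y_0$ vanishing on every $\pi(C_v)\cap Y_0$. Suppose that
$l$ divides no multiplicity of the divisor of $f$. Then statement 3 fails for
the intermediate extension $M$ of $V$ to $Y_0$.}

\begin{proof}
Let $Z=f^{-1}(0)$. Since $M$ is the intermediate extension of its restriction
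to $Y_0\setminus Z$, the complex $H:=M|_Z[-1]$ is the perverse sheaf
$\Ker(T-1)\subset\Psi_fM$ (cf.\ \cite{BBD}, 4.1.12). Thus
$H\subset\Ker N\subset W_0$. At a general point of a component of $Z$ of
multiplicity $e$, the operator $T^e$ is given by the local monodromy of $V$.
So $T$ has order prime to $l$ there, and $N=0$ there. Hence $W_{-1}$ has
finite support.

Assume statement 3. Then the image $\bar H$ of $H$ in $\gr^W_0$ is semisimple.
The map $H\to\bar H$ is an isomorphism on a small punctured neighbourhood
$Z^\times$ of $o$ in $Z$. An irreducible perverse sheaf on a curve either has
finite support or has no stalk in degree $0$. So the restriction map
$H^0(\bar H_o)\to H^0(Z^\times,\bar H)$ vanishes, and therefore the same map
for $H$ vanishes. By the construction of the intermediate extension,
$H^0(H_o)=H^{-1}(M_o)$ is the direct limit of the groups
$H^1(O\setminus E,\cV)$ over the neighbourhoods $O$ of $E$. We conclude that
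\begin{equation} \label{zero}
\varinjlim H^1(O\setminus E,\cV)\to H^1(Z^\times,\cV)\quad\text{is zero.}
\end{equation}

On the other hand, take $s\ne0$ with $B(s,\cdot)=0$. The sequence
\[
\varinjlim H^1(O\setminus E,\cV)\xrightarrow{\ \partial\ }H^2_E(X,\cV)
\xrightarrow{\ \Lambda\ }H^2(E,\cV)
\]
is exact, so $[s]=\partial c$ for some $c$. Choose $v$ with $s_v\ne0$ and a
small disc $\Delta\subset C_v$ transversal to $E_v^\circ$. By
\ref{formlemma}(i), the restriction of $c$ to the punctured disc is nonzero.
This punctured disc lies in $Z^\times$, which contradicts (\ref{zero}).
\end{proof}

\section{Proof of Lemmas \ref{geometry} and \ref{words}} \label{rest}

\subsection{Proof of Lemma \ref{geometry}}
We first construct the varieties, which do not depend on $l$ or $m$. We then
construct the local system and compute the form (\ref{form}).

\subsubsection{The surface} \label{surface}
On $\BP^1\times\BP^1$, with coordinates $x,y$, consider the curves
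\[
E_k=\{x=k\}\quad(k=1,2,3),\qquad E_4=\{y=0\},\qquad E_5=\{y=1\}.
\]
Their union $E$ has six nodes. Put $h(x):=(x-1)(x-2)(x-3)$ and
\[
\xi:=(y-1)h(x),\qquad\eta:=yh(x),\qquad
\varphi_k:=1+y(y-1)\frac{h(x)}{x-k}\quad(k=1,2,3).
\]
Let $\varphi:=\varphi_1\varphi_2\varphi_3$. These functions have the following
properties.

(a) The function $\xi$ vanishes to order one on each $E_v$ with $v\ne4$, and
$\eta$ does so on each $E_v$ with $v\ne5$. At each node, the winding numbers
of $\xi$ and $\eta$ identify the local fundamental group of the complement of
$E$ with $\BZ^2$.

(b) The function $\varphi_k$ equals $1$ on $E_v$ for $v\ne k$. Its restriction
to $E_k$ has a simple zero.

(c) Let $P:=\BP^1\setminus\{0,1,\infty\}$. The maps to $P$ defined by $\xi$ on
a dense open part of $E_4$, and by $\eta$ on a dense open part of $E_5$, are
surjective on fundamental groups. Indeed, these maps are $\mp h$, whose finite
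critical values are $\pm2/(3\sqrt3)$. So a connected covering of $P$ through
which one of them factors is unramified over $0$ and $1$, hence trivial.

Let $U\subset\BA^2$ be the open set on which $\varphi\ne0$ and the four
functions $\xi$, $\xi\varphi$, $\eta$, $\eta/\varphi$ take values in $P$. Near
each node the complement of $U$ equals $E$. Blowing up points outside $U$
other than the nodes, we get a surface $X_1$ on which the complement of $U$ is
a simple normal crossing divisor. We keep the notation $E_v$, $E$ for strict
transforms.

Choose a divisor $H$ on $X_1$ with $H$ and $H-E$ very ample. Let $s_0$ be a
general section of $\mathcal O(H)$, and let $s_E$ be the canonical section of
$\mathcal O(E)$. Let $X$ be the blow-up of $X_1$ at the points $s_0=s_E=0$.
The complement $D$ of $U$ in $X$ still has simple normal crossings. The
section $s_0$ and the space $s_E\cdot H^0(X_1,\mathcal O(H-E))$ define a
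morphism from $X$ to a projective space, whose fibre over $(1:0:\dots:0)$ is
$E$. This morphism is injective on $X\setminus E$: the coordinates other than
the first recover the image in $X_1$, and $s_0/s_E$ separates the points of
each exceptional curve. Its Stein factorization is therefore a morphism
$\pi:X\to Y$ which contracts $E$ to a point $o$ and is an isomorphism
elsewhere.

For $i=1$ take $\pi$, with the stratification of $X$ defined by $D$. For $i=3$
take $Y_0$ and $f$ as in \ref{fail3}, stratified by $\{o\}$ and the images of
the strata outside $E$. In both cases put $b_v:=-E_v^2>0$.

\subsubsection{The threefold} \label{threefold}
Blow up $X\times\BP^1$ along $(E_4\sqcup E_5)\times\{0\}$. Then blow up the
strict transform of $(E_1\sqcup E_2\sqcup E_3)\times\{0\}$. Call the result
$X'$, and let $E'_v$ be the exceptional divisor over $E_v\times\{0\}$. Each
centre is a stratum of the simple normal crossing divisor
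$D\times\BP^1+X\times\{0\}$ or of its total transform. So the complement of
$U\times\BP^1$ in $X'$ has simple normal crossings. The morphism
$\pi':X'\to Y\times\BP^1$ satisfies the geometric assumptions of
\ref{fail12}(ii), its fibre over $(o,0)$ being $\bigcup E'_v$.

Let $H'$ be the pull-back of an ample class on $X\times\BP^1$. For integers
$a_1\gg a_2\gg0$ the class
\[
u:=a_1H'-a_2(E'_4+E'_5)-(E'_1+E'_2+E'_3)
\]
is ample. For $k\le3<v$, the curve $E'_k\cap E'_v$ is a fibre of the second
blow-up, so $E'_k\cdot E'_v\cdot u=1$. All other pairs of distinct components
are disjoint. The cycle $(E'_v)^2$ pushes forward to $-[E_v\times\{0\}]$.
Hence $b_v:=-(E'_v)^2\cdot u$ is positive if $a_1$ is large. For $i=2$ take
$(\pi',u)$, the stratification by the boundary divisor, and these $b_v$.

Let $V$ be a local system on $U$ as in \ref{setup}, and pull it back to
$U\times\BP^1$. At a general point of $E'_v$ the map $X'\to X$ is smooth and
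$E'_v$ is the preimage of $E_v$. Moreover, $E'_v\to E_v$ is generically a
$\BP^1$-bundle. So pull-back identifies the spaces $\Gamma_v,\Gamma_v^\vee$
for $X$ with those for $X'$, and it preserves the pairings. Consequently, in
all three cases the form (\ref{form}) is
\begin{equation} \label{form2}
B(s,s')=-\sum_vb_v\langle s_v,s'_v\rangle+
\sum_{k\le3<v}\bigl(\langle s_k,s'_v\rangle+\langle s_v,s'_k\rangle\bigr),
\end{equation}
with the sections and pairings computed on the surface $X$.

\subsubsection{The local system}
Let $\epsilon_1,\dots,\epsilon_L$ be a relation with $2L\le m$. Put
\[
c_1:=0,\qquad c_2:=-2,\qquad c_3:=1.
\]
We define two sets of $m$ integers each. The set $\Sigma$ consists of
$2,4,\dots,2L$ and of some negative integers. The set $\Sigma'$ consists of
$2,4,\dots,2L$, of the numbers $2t+1$ with $\epsilon_t=1$, and of some
integers greater than $2L+1$. Call
$(\alpha,\beta)\in\Sigma\times\Sigma'$ an {\it edge of colour $k$\/} if
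$\beta-\alpha=c_k$. The edges of colours $1,2,3$ are, respectively,
\begin{equation} \label{edges}
(2t,2t),\ \ 1\le t\le L;\qquad(2t+2,2t),\ \ 1\le t<L;\qquad
(2t,2t+1),\ \ \epsilon_t=1.
\end{equation}

Let $F=\bar\BF_l$. Choose $\zeta\in F^\times$ whose order exceeds all the
numbers $|\alpha-\alpha'|$, $|\beta-\beta'|$ and $|\alpha-\beta+c_k|$, for
$\alpha,\alpha'\in\Sigma$ and $\beta,\beta'\in\Sigma'$. For $a\in\BZ$ let
$\cK_a$ be the rank one local system on $\BC^\times$ with monodromy
$\zeta^a$, trivialized at $1$. There are canonical isomorphisms
$\cK_a\otimes\cK_b=\cK_{a+b}$ and
$(z_1z_2)^*\cK_a=z_1^*\cK_a\otimes z_2^*\cK_a$.

The group $\pi_1(P)$ is free on loops around $0$ and $1$. Let $A$ be the local
system on $P$ which equals $\bigoplus_{\alpha\in\Sigma}\cK_\alpha$ on the
punctured unit disc, and whose monodromy around $1$ permutes cyclically a set
of basis vectors of these $m$ lines. It is irreducible, because the
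$\zeta^\alpha$ are distinct. Its monodromy group is finite of order prime to
$l$, because $m<l$. Define $A'$ in the same way from $\Sigma'$. On $U$ put
\[
V:=\Hom\bigl(\xi^*A,(\xi\varphi)^*A\bigr)\otimes
\Hom\bigl(\eta^*A',(\eta/\varphi)^*A'\bigr)\otimes
\bigotimes_{k=1}^3\varphi_k^*\cK_{c_k},
\]
where $\Hom$ denotes the local system of homomorphisms. It has rank $m^4$, and
its monodromy group is finite of order prime to $l$.

\subsubsection{The spaces $\Gamma_v$}
Consider the region where $\xi$, $\xi\varphi$, $\eta$ and $\eta/\varphi$ have
absolute value $<1$. There $V$ is the direct sum of the rank one local systems
\begin{equation} \label{lines}
\xi^*\cK_{\alpha-\alpha'}\otimes\eta^*\cK_{\beta-\beta'}\otimes
\bigotimes_{k=1}^3\varphi_k^*\cK_{\alpha-\beta+c_k},
\qquad\alpha,\alpha'\in\Sigma,\quad\beta,\beta'\in\Sigma'.
\end{equation}
This applies near the nodes and near a dense open part of each $E_k$,
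$k\le3$.

Near a node all the $\varphi_k$ are close to $1$, so the last factors in
(\ref{lines}) are canonically trivial. By \ref{surface}(a), the summands with
trivial local monodromy are those with $\alpha=\alpha'$ and $\beta=\beta'$.
Thus the stalk of $\cV$ at each node has a canonical basis $e_{\alpha\beta}$
indexed by $\Sigma\times\Sigma'$.

Let $k\le3$. If a summand (\ref{lines}) contributes to $\Gamma_k$, then
$\alpha=\alpha'$ and $\beta=\beta'$, as we have just seen. A loop around a
simple zero of $\varphi_k|_{E_k}$ then forces $\beta-\alpha=c_k$. These
conditions are also sufficient, since the other two functions $\varphi_{k'}$
stay close to $1$ along $E_k$. So $\Gamma_k$ has a basis $r_{\alpha\beta}$
indexed by the edges of colour $k$. The value of $r_{\alpha\beta}$ at both
nodes of $E_k$ is $e_{\alpha\beta}$.

Near a dense open part of $E_4$, all the $\varphi_k$ are close to $1$ and
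$\eta$ is small. Parallel transport along short segments identifies $V$ there
with $\End(\xi^*A)\otimes\End(\eta^*A')$. At a node this identification sends
$e_{\alpha\beta}$ to the tensor product of the projectors onto $\cK_\alpha$
and $\cK_\beta$. A loop around $E_4$ acts trivially on the first factor. Its
invariants in the second factor form the constant sheaf spanned by the
projectors. By \ref{surface}(c) and Schur's lemma, the global sections of the
first factor along $E_4$ are the scalars. So $\Gamma_4$ has a basis $p_\beta$,
$\beta\in\Sigma'$, and the value of $p_\beta$ at each node of $E_4$ is
$\sum_\alpha e_{\alpha\beta}$. In the same way, $\Gamma_5$ has a basis
$q_\alpha$, $\alpha\in\Sigma$, with values $\sum_\beta e_{\alpha\beta}$.

The same description applies to $V^\vee$, with the basis dual to
$e_{\alpha\beta}$. We denote the resulting sections by
$r^\vee_{\alpha\beta}$, $p_\beta^\vee$ and $q_\alpha^\vee$.

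\subsubsection{A vector in the kernel}
Let $s=\sum R_{\alpha\beta}r_{\alpha\beta}+\sum P_\beta p_\beta+
\sum Q_\alpha q_\alpha$, with coefficients in $F$. Every pairing in
(\ref{form2}) can be evaluated at a node. Pairing $s$ with
$r^\vee_{\alpha\beta}$, $p_\beta^\vee$ and $q_\alpha^\vee$, we find that
$B(s,\cdot)=0$ if and only if
\begin{equation} \label{kernel}
b_kR_{\alpha\beta}=Q_\alpha+P_\beta,\qquad
mb_4P_\beta=\sum_\alpha R_{\alpha\beta},\qquad
mb_5Q_\alpha=\sum_\beta R_{\alpha\beta}.
\end{equation}
In the first equation $(\alpha,\beta)$ is an edge of colour $k$. The sums run
over edges.

We solve these equations using the list (\ref{edges}). Put $Q_\alpha=0$ and
$P_\beta=0$ for indices that lie on no edge. If $\epsilon_t=1$, put
\[
R_{2t,2t+1}:=\delta Q_{2t},\qquad P_{2t+1}:=\delta Q_{2t}/(mb_4).
\]
Since $b_3\delta=1+\delta/(mb_4)$, this solves the two equations whose left
sides contain these unknowns. The remaining unknowns form a chain
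\[
Q_2,\ R_{2,2},\ P_2,\ R_{4,2},\ Q_4,\ \dots,\ Q_{2L},\ R_{2L,2L},\ P_{2L}.
\]
The remaining equations say that the sum of the two neighbours of each term
is a prescribed multiple of that term, a missing neighbour being $0$. In the
$t$-th period the multipliers are $mb_5-\epsilon_t\delta$, $b_1$, $mb_4$,
$b_2$. Start with $Q_2=1$ and $R_{2,0}=0$, and compute the terms recursively.
Then
\[
\begin{pmatrix}Q_{2t+2}\\R_{2t+2,2t}\end{pmatrix}=
g_{\epsilon_t}\begin{pmatrix}Q_{2t}\\R_{2t,2t-2}\end{pmatrix}.
\]
The only constraint is that the term $R_{2L+2,2L}$, which lies beyond the end
of the chain, should vanish. It does, because
$g_{\epsilon_L}\cdots g_{\epsilon_1}=\pm1$ in $SL_2(\BF_l)$.

So $B$ is degenerate. By \ref{fail12} and \ref{fail3}, for large $l$ statement
$i$ fails for the intermediate extension of $V$ (of its pull-back, if $i=2$).
By Maschke's theorem $V$ is semisimple. Hence the statement fails for one of
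the irreducible summands, whose rank is at most $m^4$. \hfill\qedsymbol

\subsection{Proof of Lemma \ref{words}}
Let $G:=PSL_2(\BF_l)$. Since $l$ is large, so is $m$.

\subsubsection{The elements $g_0,g_1$ generate $G$}
We have
$g_0^{-1}g_1=\left(\begin{smallmatrix}1&0\\\delta&1\end{smallmatrix}\right)$.
Modulo $l$ this is a nontrivial unipotent element fixing the point $(0:1)$ of
the projective line. The upper right entry of $g_0$ is $b_1+b_2-mb_1b_2b_4$,
a nonzero integer of absolute value less than $l$. So $g_0$ moves this point.
The group generated by $g_0,g_1$ thus contains two nontrivial unipotent
elements with different fixed points, and such elements generate $G$.

\subsubsection{Short words are distinct} \label{short}
The pair $g_0,g_1$ is conjugate to the pair
\[
g'_\epsilon:=\Theta(mb_5-\epsilon\delta)\,\Theta(b_2)\,\Theta(mb_4)\,
\Theta(b_1).
\]
The matrix $\Theta(c)$ acts on the real projective line by $z\mapsto c-1/z$.
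For $z$ in $I:=[m/2,\infty]$ this gives
\[
g'_\epsilon(z)=mb_5-\epsilon\delta-1/b_2+O(1/m).
\]
Since $1/b_3\le\delta\le2$, the sets $g'_0(I)$ and $g'_1(I)$ are disjoint and
contained in $I$. Therefore the $2^L$ words of length $L$ in $g_0,g_1$ are
distinct in $PSL_2(\BQ)$.

The matrices $(mb_3b_4-1)g_\epsilon$ have integer entries of size $O(m^3)$. So
the entries of a product of $L$ of them are at most $m^{5L}$ in absolute
value. Put
\[
L_0:=\Bigl\lfloor\frac{\log l}{6\log m}\Bigr\rfloor
\ge\frac{\log l}{13\log\log l}.
\]
Then $2m^{5L_0}<l$, so the $2^{L_0}$ words of length $L_0$ remain distinct in
$G$.

\subsubsection{Growth}
We use the product theorem for $G$, which goes back to Helfgott \cite{He}, in
the form given in Theorem 4 of \cite{PS}. There are absolute constants
$c,\kappa>0$ such that every generating set $A$ of $G$, not necessarily
symmetric, satisfies $A^3=G$ or $|A^3|\ge c|A|^{1+2\kappa}$. For large $|A|$
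the last quantity exceeds $|A|^{1+\kappa}$.

Let $A_t\subset G$ be the set of values of the nonempty words in $g_0,g_1$ of
length at most $3^tL_0$. It generates $G$, and $A_t^3\subset A_{t+1}$. By
\ref{short} and induction, either $A_t=G$ or
\[
\log|A_t|\ge(1+\kappa)^tL_0\log2 .
\]
As $|G|<l^3$, we have $A_t=G$ as soon as $(1+\kappa)^t\ge60\log\log l$. The
least such $t$ satisfies $3^t\le(\log\log l)^{C_0}$, with $C_0$ absolute. Then
$1\in A_t$, which gives a relation of length at most
$(\log l)(\log\log l)^{C_0}$. \hfill\qedsymbol

\end{document}
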